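# SHARPENING FRACTIONAL CHARGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Laughlin fluid at filling $1/m$ is expected to distinguish fluxes that differ by one quantum, as if it held a condensate of "slave" fields of charge $e/m$. I prove that it does distinguish them, for every $m$, in the two-dimensional thermodynamic limit, and without assuming a gap or screening. An explicit operator on any bulk ring measures the fractional charge, with error probability exponentially small in the number of electrons. Every operation that avoids the ring has an exponentially small amplitude to change the flux modulo $m$, with an explicit rate. On long cylinders the method gives, as an upper bound, the Gaussian tunneling law found numerically by Auerbach.

---

Electrons cannot detect a whole quantum of flux threaded through a hole. Yet a Hall fluid at filling $1/3$, which is made of electrons, behaves as though the flux period were three quanta. Wilczek [1] explained this by arguing that the state with one extra quantum is inaccessible. He attributed the longer period to a condensed field of charge $e/3$, which acquires a phase $e^{2\pi ip/3}$ around $p$ quanta.

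That account leaves two questions. Which operator, built from the electrons, measures this phase? And how inaccessible is the other state? I shall answer both for Laughlin's wave functions. The closest earlier theorem [2] concerns thin cylinders, where a density wave labels the flux sectors. Here both dimensions of the sample grow.

## 1. Critique of the Inaccessibility Argument

### *1.1. The Claim*

Set the magnetic length to one and write $z=e^{t+i\theta}$, with measure $dt\,d\theta/2\pi$. The Laughlin state [3] of $N$ particles with $p$ added flux quanta is

$$
\psi_p=\prod_j z_j^{\,p}\;\Delta(z)^m\,e^{-\frac N2\sum_jU(t_j)},\qquad \Delta(z)=\prod_{i<j}(z_j-z_i),\qquad \Psi_p=\frac{\psi_p}{\|\psi_p\|}. \tag{1}
$$

The integers $m\ge1$ and $p$ stay fixed as $N\to\infty$. I speak of electrons, but even $m$, which describes bosons, is included.

The function $U$ specifies the geometry. Call it *admissible* if it is smooth, $U''>0$, and the range of $U'$ contains $[0,2m]$. There are two main examples.

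- **The planar annulus.** Here $U=\frac12e^{2t}-2\alpha t$ with $\alpha>0$. The physical radius is $\sqrt N e^t$, and $\alpha N-1+p$ flux quanta are inserted at the origin.
- **The cylinder of circumference $L$.** Put $\gamma=2\pi/L$, $t=\gamma x$, $\theta=\gamma y$ and $NU=x^2$. The fluid fills $0\le x\le W=mN\gamma$. Fixing $U$ means fixing the shape $W/L$.

In general the fluid occupies the *droplet* $[t_-,t_+]=\{0\le U'\le2m\}$. Its limiting distribution there, and the inverse distribution function, are given by

$$
d\mu=\frac{U''(t)}{2m}\,dt,\qquad U'(T(\xi))=2m\xi\quad(0\le\xi\le1).
$$

The claim of [1] is that a wire joining the edges can take $\Psi_0$ to $\Psi_m$ by moving an electron, whereas the amplitude to reach $\Psi_1$ is exponentially small.

### *1.2. Small for which operations?*

For a one-body potential there is an easy estimate [4,5]. On the cylinder the potential must supply momentum $W/m$ to one electron, which costs a form factor $e^{-W^2/4m^2}$. But if $k$ electrons share the momentum, the exponent is divided by $k$. For an apparatus that acts on a finite fraction of the electrons, this says nothing.

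I shall allow every such apparatus. Let $S$ be a nonempty finite union of closed intervals or half-lines in $t$, with endpoints in the droplet. Fock space is the tensor product of the Fock spaces over $S$ and over its complement. An operator *acts in $S$* if it acts on the first factor only. Define

$$
F_S(p)=\sup\big\{|\langle\Psi_p|O|\Psi_0\rangle|:\ O\text{ acts in }S,\ \|O\|\le1\big\}. \tag{2}
$$

The operator $O$ may involve any number of electrons, mix Landau levels, and carry electrons between the components of $S$. We may assume it conserves their total number. By Uhlmann's theorem, $F_S(p)$ is also the fidelity of the two reduced states outside $S$.

The main case is that $S$ is everything except one bulk ring. Then $O$ can be any process involving the edges and the wire, run for any length of time.

### *1.3. Brief Review of the Laughlin Plasma*

Write $\Delta^m=\sum_\lambda a_\lambda z^\lambda$. Each exponent $\lambda$ is a sum of $m$ permutations of $(0,\dots,N-1)$. It therefore lies in the convex hull of the permutations of the *root* $\lambda_j=m(j-1)$, whose coefficient is $1$. Parseval's identity and Hadamard's inequality give $\sum a_\lambda^2\le N^{mN}$. Hence, for any positive $h_k$ that is log-convex in $k$,

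$$
\prod_jh_{m(j-1)}\ \le\ \sum_\lambda a_\lambda^2\prod_jh_{\lambda_j}\ \le\ N^{mN}\prod_jh_{m(j-1)}. \tag{3}
$$

I also need two published results on the planar plasma with weight $|\Delta|^{2m}e^{-mN\sum V(z_j)}$. Let $V$ be smooth, with $V\ge(2+\epsilon)\log|z|-C$ at infinity. Let $\rho$ be the probability density minimizing $-\iint\log|z-w|\,\rho\rho+\int V\rho$, and let $I_V$ be the minimum. Suppose that $\nabla^2V>0$ on the support of $\rho$, and that this support is bounded by finitely many $C^1$ curves.

The first result is the free energy expansion of Leblé and Serfaty [6], in the form of [7, Theorem 1.1]:

$$
\log\int|\Delta|^{2m}e^{-mN\sum V}d^{2N}z=-mN^2I_V+\frac m2N\log N+c'_mN+\Big(\frac m2-1\Big)N\int\rho\log\rho+o(N). \tag{4}
$$

The constant $c'_m$ is independent of $V$. The expansion holds for every $m$, whether or not the plasma is a fluid.

The second is the standard large deviation bound [8]. For bounded continuous $f$ and $\delta>0$, the probability that $|N^{-1}\sum f(z_j)-\int f\rho|>\delta$ is at most $e^{-cN^2}$ for large $N$. Consequently

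$$
\log\big\langle e^{-\sum f(z_j)}\big\rangle=-N\int f\rho+o(N). \tag{5}
$$

In our coordinates these read as follows.

**Lemma.** *Let $U$ be admissible, and let $u$ be continuous with $u\ge-C(1+|t|)$. Put*

$$
Z_N(U,u)=\int|\Delta|^{2m}e^{-\sum_j(NU+u)(t_j)}\prod_j\frac{dt_jd\theta_j}{2\pi},\qquad \phi(\xi)=2m\xi\,T(\xi)-U(T(\xi)).
$$

*Then, with $c_m$ depending only on $m$,*

$$
\log Z_N=N^2\int_0^1\phi\,d\xi+\frac m2N\log N+c_mN-N\int_0^1\Big[u(T)+mT-\Big(1-\frac m2\Big)\log T'\Big]d\xi+o(N). \tag{6}
$$

*Proof.* Integrating over the angles gives

$$
Z_N=\sum_\lambda a_\lambda^2\prod_jh_{\lambda_j},\qquad h_k=\int e^{2kt-NU-u}\,dt. \tag{7}
$$

For $0\le k\le mN$ the concave function $2kt-NU$ peaks in the droplet. At $t_--1$ and $t_++1$ it has fallen by at least $cN$.

Modify $U$ below $t_--1$ so that it stays smooth and nonincreasing there, and is constant near $-\infty$. Modify $u$ outside $[t_--1,t_++1]$ so that $f=u+2t$ is continuous and constant near each of $\pm\infty$. Each $h_k$ changes by a factor $1+O(e^{-c'N})$, uniformly in $k$. So $\log Z_N$ changes by $o(1)$.

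Since $dt\,d\theta=e^{-2t}d^2z$, we now have a planar plasma with the smooth potential $V=U(\log|z|)/m$ and the bounded perturbation $f$. By Newton's theorem its equilibrium density is $\rho=U''/(4\pi m|z|^2)$ on the droplet, and the hypotheses of (4) hold. The angular mean of $\log|z-z'|$ is $\max(t,t')$, so $-mI_V=\int\phi\,d\xi$. Also $\int\rho\log\rho=-\int(\log T'+2T+\log2\pi)\,d\xi$. Substitution in (4) and (5) gives (6). ∎

## 2. Introducing, and Exploiting, an Imaginary Shear

### *2.1. The Shear*

Each flux quantum pushes a charge $e/m$ outward. One might try to detect this with a smoothed count $\sum f(t_j)$. That count, however, has Gaussian fluctuations of order one in a sample of any size [7,9]. The remedy is to measure the current together with the density.

Call $s(t)$ a *shear* if it is smooth, $s'$ has compact support, and $|s'|<1$. Define

$$
A_s=\sum_j\Big[s(t_j)\Big(-i\partial_{\theta_j}-\frac N2U'(t_j)\Big)+NG(t_j)\Big],\qquad G'=\frac12U''s,\qquad\int G\,d\mu=0. \tag{8}
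$$

The inner parenthesis is the kinetic angular momentum, so the first term is a smeared azimuthal current. The second is a smeared density. The operator $A_s$ is linear in $s$. It is self-adjoint, being multiplication by a real function of the radii and angular momenta. Its exponential rotates each circle through an imaginary angle that depends on the radius.

Its generating function can be computed exactly to order $N$.

**Theorem 1.** *For every admissible $U$ and every shear $s$,*

$$
\lim_{N\to\infty}\frac1N\log\|e^{A_s}\Psi_p\|^2=\int\Big[(2p-m)s-\frac m2\log(1+s')\Big]d\mu. \tag{9}
$$

*Proof.* The operator $A_s$ conserves each electron's angular momentum. Thus $\|e^{A_s}\psi_p\|^2$ is the sum in (7), with $h_k$ replaced by

$$
\int\exp\big[2(k+p)(t+s)-N(U+U's-2G)\big]\,dt.
$$

Change variables to $\tilde t=t+s(t)$. The result is $Z_N(\tilde U,\tilde u)$, where

$$
\tilde U(\tilde t)=U+U's-2G,\qquad \tilde u(\tilde t)=\log(1+s')-2p\tilde t.
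$$

The choice of $G$ makes $d\tilde U/dt=U'(1+s')$, that is, $\tilde U'(\tilde t)=U'(t)$. So $\tilde U$ is admissible, and

$$
\tilde T=T+s(T),\qquad \tilde T'=(1+s'(T))\,T',\qquad\tilde\phi=\phi+2G(T).
$$

Now divide by $\|\psi_p\|^2=Z_N(U,-2pt)$ and use (6). The $N^2$ terms cancel because $\int G\,d\mu=0$. The $N\log N$ terms and the unknown $c_m$ also cancel. The remaining coefficient of $N$ is

$$
-\int\Big[\log(1+s')-2ps+ms-\Big(1-\frac m2\Big)\log(1+s')\Big]d\mu,
$$

which is (9). ∎

### *2.2. Fractional Charge as a Sharp Observable*

Let $J$ be a *bulk ring*, meaning an open interval with closure inside $(t_-,t_+)$. Choose a nonzero shear $s\ge0$ supported in $J$. Then $G$ is constant on each side of $J$, and rises across it by $\kappa=m\int s\,d\mu$. Set

$$
Q=\frac{A_s}{\kappa N}+\frac12+\frac{\int s'\,d\mu}{4\int s\,d\mu}. \tag{10}
$$

Up to an additive constant independent of $p$, this is the number of electrons beyond the ring plus an operator acting in the ring. It is therefore a smoothed version of the outer charge.

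**Theorem 2.** *For all sufficiently small $\delta>0$, a measurement of $Q$ in the state $\Psi_p$ obeys*

$$
\limsup_{N\to\infty}\frac1N\log\mathrm{Prob}\Big(\Big|Q-\frac pm\Big|\ge\delta\Big)\le-2m\delta^2\,\frac{(\int s\,d\mu)^2}{\int s'^2\,d\mu}. \tag{11}
$$

*Proof.* Apply (9) to $\lambda s$, where $|\lambda s'|\le\frac12$. This gives

$$
\lim\frac1N\log\big\langle e^{2\lambda\kappa N(Q-p/m)}\big\rangle=\frac m2\int\big[\lambda s'-\log(1+\lambda s')\big]d\mu\le\frac m2\lambda^2\int s'^2d\mu.
$$

Markov's inequality with $\lambda=\pm2\kappa\delta/(m\int s'^2d\mu)$ yields (11). ∎

The number of electrons beyond the ring is an integer, so $e^{2\pi iQ}$ acts in the ring alone. Round its spectrum to the nearest $m$-th root of unity, and call the result $\mathcal W$. By (11), for large $N$,

$$
\mathcal W^m=1,\qquad\big\|\mathcal W\Psi_p-e^{2\pi ip/m}\Psi_p\big\|\le e^{-cN}. \tag{12}
$$

This answers the first question. The eigenvalue in (12) is the Aharonov–Bohm phase of a particle of charge $e/m$. It is the gauge-invariant quantity that the slave condensate was introduced to explain, and $\mathcal W$ measures it using only the electrons' density and current.

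### *2.3. The Inaccessibility Argument, Made Quantitative*

Call the components of the complement of $S$ its *gaps*. A wire can carry electrons across a bounded gap, but not across an unbounded one. Accordingly, for a gap $J$ put

$$
q_J=\begin{cases}\operatorname{dist}(p,m\mathbb Z),&J\text{ bounded},\\ |p|,&J\text{ unbounded}.\end{cases}
$$

Define

$$
I_J(q)=\sup_s\int\Big[qs+\frac m4\log(1-s'^2)\Big]d\mu, \tag{13}
$$

where the supremum is over shears $s\ge0$ supported in $J$. For small $s$ the gain is linear and the cost quadratic. So $I_J(q)>0$ whenever $q>0$ and $\mu(J)>0$.

**Theorem 3.** *For every $m$ and every admissible $U$,*

$$
\limsup_{N\to\infty}\frac1N\log F_S(p)\le-\sum_JI_J(q_J). \tag{14}
$$

*In particular, if $S$ omits a bulk ring and $m$ does not divide $p$, then $F_S(p)$ is exponentially small in $N$.*

*Proof.* Decompose $O=\sum_nO_n$ according to the change it makes in the electron number of each component of $S$. Each $O_n$ is a Fourier coefficient of $O$ under phase rotations of those components, so $\|O_n\|\le1$. Only polynomially many terms, in $N$, contribute.

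Let $n_J$ be the net number of electrons that $O_n$ carries outward across $J$. It vanishes for unbounded $J$, so $|p-mn_J|\ge q_J$ in all cases. Choose trial shears $s_J$ in (13), and put $s=\sum_J\pm s_J$, taking the sign of $p-mn_J$ in each gap.

The part of $A_s$ acting in the gaps commutes with $O_n$. It is bounded on the vectors that occur here, because $G-U's/2$ is bounded and the electrons in the gaps have angular momenta in a finite range. On $S$ we have $s=0$, while $G$ is locally constant and jumps by $m\int_Js\,d\mu$ across each bounded gap. Hence

$$
e^{A_s}O_n=\exp\Big(Nm\sum_Jn_J\int_Js\,d\mu\Big)\,O_ne^{A_s}.
$$

Inserting $e^{-A_s}e^{A_s}$ and using the Schwarz inequality, we get

$$
|\langle\Psi_p|O_n|\Psi_0\rangle|\le\exp\Big(Nm\sum_Jn_J\int_Js\,d\mu\Big)\,\|e^{-A_s}\Psi_p\|\,\|e^{A_s}\Psi_0\|. \tag{15}
$$

By Theorem 1, the logarithm of the right side is

$$
-N\sum_J\int\Big[|p-mn_J|\,s_J+\frac m4\log(1-s_J'^2)\Big]d\mu+o(N).
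$$

The error is uniform in $n$, since only finitely many sign patterns occur. Sum over $n$, let $N\to\infty$, and then optimize the $s_J$. ∎

The flux period appears through the combination $p-mn_J$. The flux moves a charge $p/m$ across the ring, and the wire can compensate only an integer.

On the cylinder the rate has a closed form. Put $s=\gamma\sigma(x)$ and measure $x$ from the middle of a ring of width $d$. After an integration by parts, $N$ times the functional (13) is

$$
\int_{-d/2}^{d/2}\Big[-\frac qm\,x\,\sigma'+\frac L{8\pi}\log(1-\sigma'^2)\Big]dx.
$$

Maximize pointwise in $\sigma'$. The maximizing $\sigma'$ is odd and bounded away from $\pm1$. So $\sigma$ vanishes at both ends and can be approximated by allowed shears. With $R=\sqrt{1+(8\pi qx/mL)^2}$, the maximal integrand is $\frac L{8\pi}\big[R-1-\log\frac{1+R}2\big]$. Integration gives

$$
NI_J(q)=\frac{qd^2}{4m}\;\eta\Big(\frac{4\pi qd}{mL}\Big), \tag{16}
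$$

$$
\eta(Y)=\frac{\sqrt{1+Y^2}}Y-\frac{\operatorname{arsinh}Y}{Y^2}-\frac2Y\log\frac{1+\sqrt{1+Y^2}}2 .
$$

For a narrow ring $\eta\simeq Y/6$, and the exponent is $\pi q^2d^3/6m^2L$. For a wide ring $\eta\to1$, and the exponent is $qd^2/4m$. The latter is also the exponent in the overlap of two lowest-Landau-level wave packets of a *free* particle of charge $qe/m$, a distance $d$ apart.

### *2.4. Could the amplitude be much smaller?*

Two things remain to be shown: that the exponential suppression disappears at $p=m$, and that $N$ is the correct order of the exponent otherwise.

**Theorem 4.** *Let $S$ be the complement of a bulk ring $J$.*

*(a) $F_S(m)=e^{-o(N)}$, and transferring one electron between the edges achieves this.*

*(b) Let $0<p<m$, and suppose the fraction of the fluid beyond $J$ exceeds $p\,\mu(J)$. Then $F_S(p)\ge e^{-CN\log N}$ for large $N$.*

*Proof of (a).* Take $u=0$ in (7), and let $c_k$ annihilate the normalized orbital $z^ke^{-NU/2}/\sqrt{h_k}$. Let $\chi=\prod z_j^m\,\Delta^m e^{-N\sum U/2}$, for $N-1$ electrons. Extracting the lowest or highest power of one variable gives

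$$
c_0\psi_0=\pm\sqrt{Nh_0}\,\chi,\qquad c_{mN}\psi_m=\pm\sqrt{Nh_{mN}}\,\chi.
$$

We have $\|\chi\|^2=Z_{N-1}(U,U-2mt)$. Since $\phi'=2mT$ and $U(T)=\xi\phi'-\phi$, the Lemma gives

$$
\frac1N\log\frac{\|\chi\|^2}{\|\psi_0\|^2}\to\int_0^1\big[(1-\xi)\phi'-\phi\big]d\xi=-\phi(0),\qquad\frac1N\log\frac{\|\psi_m\|^2}{\|\psi_0\|^2}\to\phi(1)-\phi(0).
$$

By Laplace's method, $N^{-1}\log h_0\to\phi(0)$ and $N^{-1}\log h_{mN}\to\phi(1)$. Therefore

$$
|\langle\Psi_m|c_{mN}^\dagger c_0|\Psi_0\rangle|=\frac{N\sqrt{h_0h_{mN}}\,\|\chi\|^2}{\|\psi_0\|\,\|\psi_m\|}=e^{o(N)}.
$$

Both orbitals have exponentially small weight in $J$. Restricting them to $S$ changes the amplitude by $O(e^{-cN})$. The resulting operator acts in $S$, and has norm at most $N$ on states with at most $N$ electrons. ∎

*Proof of (b).* The plan is to project the electrons in $S$ onto states that leave a calculable overlap in the ring.

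*Step 1: norms.* Put $\varphi_j(t)=2m(j-1)t-NU(t)$ and $H=\sum_j\max\varphi_j$. By (3),

$$
\|\psi_0\|^2,\ \|\psi_p\|^2\le e^{H+CN\log N}. \tag{17}
$$

Choose intervals $B_j\subset[T(\frac{j-1}N),T(\frac jN)]$ of length $c/N$ that avoid the endpoints of $J$. On $B_j$ we have $\varphi_j\ge\max\varphi_j-C$. Suppose $n_1$ of these intervals lie before $J$, $n_2$ in it, and $n_3$ beyond it. Split $H=H_1+H_2+H_3$ correspondingly. By hypothesis $D:=pn_2\le n_3$ for large $N$.

Consider configurations with these numbers of electrons in the three regions, and call their coordinates $v,z,w$. Then

$$
\psi_p=\psi_p^{(1)}(v)\,\psi_p^{(2)}(z)\,\psi_p^{(3)}(w)\prod(1-v/z)^m\prod(1-v/w)^m\prod(1-z/w)^m. \tag{18}
$$

Each $\psi^{(i)}_p$ has the form (1) in its own variables, restricted to its own region. The respective fluxes are $p$, $p+mn_1$ and $p+m(n_1+n_2)$.

At fixed ordered radii, the angular mean of $\log|\Delta|$ is the logarithm of the modulus of its leading monomial. Restrict the radii to the $B_j$ and apply Jensen's inequality to the angles. This gives, for flux $p$ and also for flux $0$,

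$$
\|\psi_p^{(i)}\|^2\ge e^{H_i-CN\log N}. \tag{19}
$$

*Step 2: the operator.* With $\zeta_a=1/w_a$, define

$$
P(\zeta)=\int\overline{\psi_p^{(2)}}\,\psi_0^{(2)}\prod_{j,a}(1-z_j\zeta_a)^m,
$$

integrating over the electrons in $J$. This polynomial is symmetric. By rotation invariance it is homogeneous of degree $D$.

Take $O=|\chi_p\rangle\langle\chi_0|$, where the normalized states of the electrons in $S$ are

$$
\chi_p\propto\psi_p^{(1)}\psi_p^{(3)},\qquad\chi_0\propto\psi_0^{(1)}\psi_0^{(3)}P.
$$

Averaging over a common rotation of the $v$'s removes the cross factors containing $v$ from (18). In the pairing with $\chi_p$, rotating the $w$'s removes the last cross factor as well. Dropping a multinomial factor, which is at least one, we obtain

$$
F_S(p)\ge\frac{\|\psi_p^{(1)}\|\,\|\psi_p^{(3)}\|\,\|\psi_0^{(1)}\|\,\|\psi_0^{(3)}P\|}{\|\psi_0\|\,\|\psi_p\|}. \tag{20}
$$

*Step 3: a large value of $P$.* Let $g$ be the Taylor polynomial of degree $D$ of $(1-z)^{p/m}$. Its nonconstant coefficients have absolute sum less than one. Hence $g(z)=\prod_{a\le D}(1-\zeta_a^*z)$ with $|\zeta_a^*|<1$. Set the remaining $n_3-D$ variables $\zeta_a^*$ to zero.

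The product $\prod_jg(z_j)^m$ agrees with $\prod_j(1-z_j)^p$ through total degree $D$. Its part of degree $D$ is therefore $\pm\prod_jz_j^p$, and

$$
|P(\zeta^*)|=\|\psi_p^{(2)}\|^2. \tag{21}
$$

*Step 4: from one value to the norm.* Let $M(P)$ be the geometric mean of $|P|$ on the unit torus. For a polynomial of degree at most $D$ in one variable, the $k$-th coefficient has modulus at most $\binom DkM$ [10]. Apply this to one variable after another, using homogeneity. The coefficient of $\zeta^\nu$ in $P$ then has modulus at most $M(P)\,D!/\prod_a\nu_a!$. So the absolute sum of all the coefficients is at most $n_3^DM(P)$.

That sum is at least the value in (21). For radii in the $B_j$, the $|\zeta_a|$ are bounded below by a constant. After rescaling the variables, the angular geometric mean of $|P|$ at those radii is therefore at least $(c/N)^D\|\psi_p^{(2)}\|^2$. Jensen's inequality, as in (19), now gives

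$$
\|\psi_0^{(3)}P\|\ge e^{H_3/2+H_2-CN\log N}.
$$

Insert this in (20), together with (17) and (19). The $H$'s cancel. ∎

Thus $m$ is the least positive flux that escapes exponential suppression. For $0<p<m$ and rings as in (b), the exponent is of order $N$ up to a logarithm. It scales with the *area* of the sample.

### *2.5. Antecedents and Prospects*

The connection between flux period and quasiparticle tunneling was studied by Tao and Haldane [4] and by Thouless and Gefen [11], and Wilczek [1] interpreted it through slave fields.

Rigorous work on Laughlin's flux sectors has concerned cylinders of fixed circumference. Jansen, Lieb and Seiler proved the periodicity of the state on thin cylinders, and Jansen treated arbitrary fixed radius [12]. Bachmann, Schraven, Shapiro and Warzel [2] proved that on sufficiently thin cylinders two such states lie in the same sector exactly when their fluxes agree modulo $m$. They name the extension beyond that regime as future work. Theorems 3 and 4 give a quantitative version of this dichotomy in two dimensions.

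For lattice systems, loop operators can be constructed from an assumed gap [13], with error bounds that decay at most exponentially in a length. A gap has recently been proved for the $m=3$ pseudopotential on the sphere [14]. The errors in (12) and (14) are exponential in an area, and no gap is used.

Kivelson and Schrieffer discussed the sense in which a fractional charge is sharp [15]. For the Hall fluid, Kjønsberg and Leinaas [16] noted the difficulty of writing an explicit charge operator free of background fluctuations. Equation (10) is such an operator for the charge displaced across a ring. The physical reason to expect one is the suppression of long-wavelength density fluctuations within a Landau level [17].

Imaginary rotations as a method of estimation are due to McBryan and Spencer [18]. The use of the free energy expansion to control the response of the plasma to a deformation comes from the central limit theorems of [7,9].

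Some limitations should be stated. These are theorems about Laughlin's wave functions, and I have not extended them to perturbed Hamiltonians. I have not constructed a slave field or its expectation value. Theorem 4(a) does not show that $F_S(m)\to1$. Finally, I do not know the exact rate in (14), or whether the logarithm in Theorem 4(b) can be removed.

### *2.6. Coda: Tunneling Along a Long Cylinder*

From computations with five to eight electrons, Auerbach [5] inferred an impurity tunneling amplitude close to $e^{-W^2/12}$ at $m=3$, and interpreted it as vortex tunneling. Shopen, Gefen and Meir [19] also found $m$, rather than $m^2$, in the exponent. This is three times the exponent supplied by the form factor of Section 1.2.

A shear of maximal slope proves that the decay is at least this fast. The argument needs only (3), and it holds at finite $N$.

**Theorem 5.** *On a cylinder with any $L\ge1$ and $N\ge2$,*

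$$
\log F_S(p)\le-\sum_J\frac{q_J}m\int_{J\cap[0,W]}\operatorname{dist}(x,S)\,dx+CN\log N, \tag{22}
$$

*where $C$ depends only on $m$, $p$ and the number of gaps. For operators that conserve the electron number in each component of $S$, every $q_J$ may be replaced by $|p|$.*

*Proof.* On $[0,W]$ take $\sigma=\pm\operatorname{dist}(x,S)$, with signs as in Theorem 3. Continue it by constants outside. In physical units, (8) is

$$
A=\sum_j\big[\sigma(x_j)(-i\partial_{y_j}-x_j)+\mathcal G(x_j)\big],\qquad\mathcal G'=\sigma.
$$

Inequality (15) did not use smoothness or the strict bound on the slope. It holds with prefactor $\exp(\sum_Jn_J\int_J\sigma\,dx)$.

After applying $e^A$, an orbital centered at $b$ has squared modulus $e^{E_b(x)}$, where

$$
E_b=2bx-x^2+2\sigma(x)(b-x)+2\mathcal G(x),\qquad\partial_xE_b=2(b-x)(1+\sigma').
$$

The maximum is at $x=b$ and equals $b^2+2\mathcal G(b)$, which is convex in $b$. Outside $[0,W]$ the function $e^{E_b}$ is Gaussian. Hence

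$$
\int e^{E_b}dx\le(W+2\sqrt\pi)\,e^{b^2+2\mathcal G(b)}.
$$

Without the shear the integral is $\sqrt\pi\,e^{b^2}$. Put $b_j=m\gamma(j-1)$. The two halves of (3) give

$$
\|e^{\pm A}\Psi_p\|^2\le N^{mN}(W+2)^N\exp\Big(\pm2\sum_j\mathcal G(b_j+p\gamma)\Big).
$$

Now $W\le2\pi mN$, $\gamma\le2\pi$ and $|\sigma'|\le1$. So

$$
\log\big(\|e^{-A}\Psi_p\|\,\|e^A\Psi_0\|\big)\le-\sum_j\int_{b_j}^{b_j+p\gamma}\sigma\,dx+CN\log N\le-\frac pm\int_0^W\sigma\,dx+C'N\log N.
$$

Insert this in (15) and sum over $n$. For the last assertion, only $n=0$ occurs. ∎

Now let $\hat V$ be the sum, over all $k$-tuples of electrons, of a potential bounded by one. Cut $[0,W]$ into bands of width at most one, and add the two outer half-lines. This writes $\hat V$ as polynomially many terms, each of norm at most $N^k$. Each term acts in at most $k$ bands and transfers no electrons.

An end gap of width $b$ contributes $b^2/2$ to the integral in (22), and an interior gap of width $d$ contributes $d^2/4$. By the Schwarz inequality their sum is at least $W^2/4k-O(W)$. Therefore

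$$
|\langle\Psi_p|\hat V|\Psi_0\rangle|\le\exp\Big(-\frac{|p|\,W^2}{4mk}+C_{m,p,k}\,N\log N\Big). \tag{23}
$$

Since $N=WL/2\pi m$, the error is negligible when $W\gg L\log N$. For $m=3$ and $k=1$, the exponents are $W^2/12$ for one flux quantum and $W^2/4$ for three. These are Auerbach's values for the quasiparticle and the electron. I have proved the quasiparticle law only as an upper bound. A lower bound with the same constant remains open.

## References

1. F. Wilczek, *Liberating exotic slaves*, IASSNS-HEP 94-58 (1994).
2. S. Bachmann, S. Schraven, J. Shapiro and S. Warzel, *Fractional Hall conductance of Laughlin states from a topological index*, arXiv:2608.27767; building on S. Schraven and S. Warzel, arXiv:2601.12165.
3. R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).
4. R. Tao and F. D. M. Haldane, Phys. Rev. B **33**, 3844 (1986).
5. A. Auerbach, Phys. Rev. Lett. **80**, 817 (1998); cond-mat/9707331.
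6. T. Leblé and S. Serfaty, Invent. Math. **210**, 645 (2017).
7. R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, Adv. Theor. Math. Phys. **23**, 841 (2019); arXiv:1609.08582.
8. S. Serfaty, *Lectures on Coulomb and Riesz gases*, arXiv:2407.21194.
9. T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018); arXiv:1609.08088.
10. K. Mahler, Mathematika **7**, 98 (1960).
11. D. J. Thouless and Y. Gefen, Phys. Rev. Lett. **66**, 806 (1991); Y. Gefen and D. J. Thouless, Phys. Rev. B **47**, 10423 (1993).
12. S. Jansen, E. H. Lieb and R. Seiler, arXiv:0711.1467; S. Jansen, arXiv:1109.4022.
13. A. Kapustin and N. Sopenko, J. Math. Phys. **61**, 101901 (2020); S. Bachmann, A. Bols, W. De Roeck and M. Fraas, J. Math. Phys. **62**, 011901 (2021).
14. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint, github.com/openai/math (2026).
15. S. Kivelson and J. R. Schrieffer, Phys. Rev. B **25**, 6447 (1982).
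16. H. Kjønsberg and J. M. Leinaas, cond-mat/9901266.
17. S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).
18. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
19. E. Shopen, Y. Gefen and Y. Meir, cond-mat/0406452 and cond-mat/0503608.
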